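\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Isolating newforms by comparing orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short direct proofs of Nelson's formulas for the projector onto
  newforms of cubefull level and for its local analogue.  Each formula is
  an alternating sum of averages over groups.  On the standard oldforms
  the terms cancel in pairs, because paired groups have the same orbit.
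\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ and $q$ be positive integers, and write $\mathcal{A}(q)$ for the
space of holomorphic cusp forms of weight $k$ on $\Gamma_0(q)$.  We take
all Petersson inner products with respect to hyperbolic measure of total
mass one, so that the maps
\[
  \varphi \mapsto \varphi|_d, \qquad \varphi|_d(z) := d^{k/2}\varphi(dz),
\]
are isometries.  The \emph{oldspace} of $\mathcal{A}(q)$ is spanned by the
forms
\begin{equation}\label{eq:generators}
  \psi|_t \qquad \text{with} \quad \psi \in \mathcal{A}(\ell), \quad
  \ell t \mid q, \quad \ell \neq q,
\end{equation}
and its orthogonal complement is the \emph{newspace} $\mathcal{A}^*(q)$ of
Atkin and Lehner \cite{AL}.  Let $\mathcal{B}(q)$ and $\mathcal{B}^*(q)$ be
any orthonormal bases of $\mathcal{A}(q)$ and $\mathcal{A}^*(q)$.

Trace formulas evaluate sums over $\mathcal{B}(q)$, whereas applications
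tend to ask for sums over $\mathcal{B}^*(q)$.  The customary way to pass
from one to the other\footnote{See for example \cite{ILS,PY} for squarefree
  levels and \cite{Rouymi} for prime powers.  For test functions that
  select newforms with prescribed local components, see \cite{HPY}.}
is to construct an explicit orthogonal basis of the oldspace.  Nelson found
that inclusion--exclusion suffices when $q$ is \emph{cubefull}, that is,
when $p^3 \mid q$ for each prime $p \mid q$.

\begin{theorem}[{\cite[Thm.~1]{Nelson}}]\label{thm:classical}
  If $q$ is cubefull, then
  \begin{equation}\label{eq:kernel}
    \sum_{\varphi \in \mathcal{B}^*(q)}
    \varphi(z_1)\overline{\varphi(z_2)}
    = \sum_{d,e} \mu(d)\mu(e)
    \sum_{\varphi \in \mathcal{B}(\frac{q}{de})}
    \varphi|_d(z_1)\overline{\varphi|_d(z_2)}
  \end{equation}
  for all points $z_1,z_2$ of the upper half-plane, where $d$ and $e$ run
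  over the squarefree divisors of $q$.
\end{theorem}

The main result of \cite{Nelson} is a local analogue for arbitrary smooth
representations, recalled below as Theorem \ref{thm:local}.  The proofs in
that paper are the only ones known to us, and the shortest route through
them has three stages:
\begin{enumerate}
\item a composition law for idempotents in the Hecke algebra, proved by
  showing that a map of coset spaces is bijective, which in turn uses a
  triangular factorization of matrices \cite[\S7]{Nelson};
\item a computation with that law, which gives the local theorem
  \cite[\S6]{Nelson};
\item a passage to Theorem \ref{thm:classical}, in which a smooth
  representation of $\SL_2(\mathbb{Q}_p)$ is built from $\mathcal{A}(q)$
  by a density argument and the global operator is factored over the
  primes \cite[\S5]{Nelson}.
\end{enumerate}

In this note we replace the three stages by one observation.  The average
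of a vector over a group is the mean of its orbit, where
\[
  \mean(S) := \frac{1}{\# S}\sum_{s \in S} s
\]
for a finite nonempty set $S$ of vectors.  For each of the standard
generators of the oldspace, the groups in question fall into pairs which
carry opposite signs and under which the generator has \emph{the same
  orbit}.  One sees this by inspecting a single row or column.  No
composition law, coset bijection or local-to-global argument is needed.

We prove Theorem \ref{thm:classical} in \S\ref{sec:classical}, for all
cubefull levels at once.  The local theorem is stated in
\S\ref{sec:statement} and proved in \S\ref{sec:local}.  Neither proof
depends on the other.

Both theorems are Nelson's, and we follow him in viewing
\eqref{eq:kernel} as an identity among averaging operators whose content
is the annihilation of oldforms.  The underlying arithmetic fact, that
units of a non-maximal Eichler order in standard form have unit diagonal
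entries, is also the one behind his factorization; Remark
\ref{rem:necessary} explains why some such overlap is unavoidable.  The
description of cosets by bottom rows is borrowed from the theory of
Poincar\'e series.  What we contribute is the cancellation by equal orbits.

\section{The proof in the classical setting}\label{sec:classical}

Let $q$ be cubefull, and let $d,e$ always denote squarefree divisors of
$q$.  We use the hypothesis in the following form:
\begin{equation}\label{eq:same-primes}
  \tfrac{q}{de} \text{ is an integer with the same prime divisors as } q.
\end{equation}

Write $\varphi|\gamma$ for the usual weight $k$ right action of
$\SL_2(\mathbb{Q})$ on cusp forms for congruence subgroups; it preserves
our inner products.  The forms $\varphi|_d$ with
$\varphi \in \mathcal{B}(\frac{q}{de})$ are an orthonormal basis of the
space $\mathcal{A}_{d,e}$ of cusp forms on
\begin{align*}
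  \Gamma_{d,e}
  &:= \diag(d,1)^{-1}\,\Gamma_0(\tfrac{q}{de})\,\diag(d,1) \\
  &\phantom{:}= \left\{
    \begin{pmatrix} a & b/d \\ cq/e & a' \end{pmatrix} :
    a,a',b,c \in \mathbb{Z},\ \ aa' - bc\,\frac{q}{de} = 1 \right\}.
\end{align*}
This group contains $\Gamma_0(q)$ with finite index.  The orthogonal
projector from $\mathcal{A}(q)$ onto $\mathcal{A}_{d,e}$ is
\begin{equation}\label{eq:mean-classical}
  E_{d,e}\,\varphi := \mean(\varphi|\Gamma_{d,e}),
\end{equation}
since the mean of the orbit lies in $\mathcal{A}_{d,e}$ and has the same
inner product as $\varphi$ with each element of $\mathcal{A}_{d,e}$.

\begin{lemma}\label{lem:rows}
  The set of bottom rows of elements of $\Gamma_{d,e}$ does not depend on
  $d$, and the set of top rows does not depend on $e$.
\end{lemma}

\begin{proof}
  By B\'ezout's identity, $(cq/e,a')$ is a bottom row exactly when $a'$ is
  coprime to $c\frac{q}{de}$.  By \eqref{eq:same-primes}, this means
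  $\gcd(a',cq)=1$.  In the same way, $(a,b/d)$ is a top row exactly when
  $\gcd(a,bq)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
  It suffices to show that $E^* := \sum_{d,e}\mu(d)\mu(e)E_{d,e}$ is the
  orthogonal projector onto $\mathcal{A}^*(q)$.  Indeed, take
  $h \in \mathcal{A}(q)$ with $\langle \varphi,h\rangle = \varphi(z_2)$
  for all $\varphi$; applying the two operators to $h$ and evaluating at
  $z_1$ gives the two sides of \eqref{eq:kernel}.  As $E_{1,1}$ is the
  identity and every other $\mathcal{A}_{d,e}$ lies in the oldspace, $E^*$
  is the identity on the newspace.  It remains to show that
  $E^*\varphi = 0$ for each $\varphi = \psi|_t$ as in
  \eqref{eq:generators}.  Put
  \[
    u(x) := \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}, \qquad
    u'(x) := \begin{pmatrix} 1 & 0 \\ x & 1 \end{pmatrix}.
  \]

  If $t>1$, choose a prime $p \mid t$, so that $u(1/p)$ fixes $\varphi$.
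  We claim that
  \begin{equation}\label{eq:equal-orbits}
    \varphi|\Gamma_{dp,e} = \varphi|\Gamma_{d,e}
    \qquad \text{whenever } p \nmid d.
  \end{equation}
  Given $\gamma \in \Gamma_{dp,e}$, Lemma \ref{lem:rows} provides $\gamma'$
  in the subgroup $\Gamma_{d,e}$ with the same bottom row.  Then
  $\gamma\gamma'^{-1} \in \Gamma_{dp,e}$ has bottom row $(0,1)$, so it
  equals $u(x)$ with
  $x \in \frac{1}{dp}\mathbb{Z} = \frac1p\mathbb{Z}+\frac1d\mathbb{Z}$.
  Hence $\varphi|\gamma = \varphi|u(s/d)\gamma'$ for some integer $s$, and
  $u(s/d)\gamma' \in \Gamma_{d,e}$.  This proves \eqref{eq:equal-orbits}.
  By \eqref{eq:mean-classical}, the terms $(d,e)$ and $(dp,e)$ of
  $E^*\varphi$ cancel.

  If $t=1$, choose a prime $p \mid q/\ell$, so that $u'(q/p)$ fixes
  $\varphi$.  For $p \nmid e$, the same argument with top rows, $u'$ and
  $\frac{q}{ep}\mathbb{Z} = \frac qp\mathbb{Z}+\frac qe\mathbb{Z}$ gives
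  $\varphi|\Gamma_{d,ep} = \varphi|\Gamma_{d,e}$.  Now the terms $(d,e)$
  and $(d,ep)$ cancel.
\end{proof}

\begin{remark}
  The first assertion of Lemma \ref{lem:rows} reflects the familiar fact
  that the covering $X_0(q/e) \to X_0(\frac{q}{de})$, $z \mapsto dz$, is
  totally ramified at $\infty$ (cf.\ \cite[Lem.~2.8]{Yoo}).  Close relatives
  are the fact that $U_p$ lowers levels divisible by $p^2$ \cite{AL}, and
  the recursive description of the curves $X_0(p^n)$ in \cite{Elkies}.
\end{remark}

\section{Statement of the local result}\label{sec:statement}

Let $F$ be a non-archimedean local field, $\mathfrak{o}$ its valuation ring
and $\mathfrak{p}$ the maximal ideal.  Let $G$ be a closed subgroup of
$\GL_2(F)$ containing $\SL_2(F)$, and let $\pi$ be any smooth complex
representation of $G$.  We keep the notation of \cite[\S3]{Nelson}.  To a
\emph{segment} $\ell = m..n := \{m,\dotsc,n\}$, where $m \leq n$ are
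integers, attach the compact open subgroup
\[
  K_\ell := G \cap
  \begin{bmatrix} \mathfrak{o} & \mathfrak{p}^{-m} \\
    \mathfrak{p}^{n} & \mathfrak{o} \end{bmatrix}^{\times},
\]
the space $\pi[\ell]$ of its fixed vectors, and the projector onto that
space given by
\begin{equation}\label{eq:mean-local}
  e_\ell v := \frac{1}{\vol(K_\ell)}\int_{K_\ell} gv\,dg = \mean(K_\ell v).
\end{equation}
The orbit here is finite because $\pi$ is smooth.  For
$\ell' \subseteq \ell$ we have $K_{\ell'} \supseteq K_\ell$, hence
$\pi[\ell'] \subseteq \pi[\ell]$ and
$\ker e_{\ell'} \supseteq \ker e_\ell$.  The old and new vectors of
$\pi[\ell]$ form the spaces
\[
  \pi[\ell]^\flat := \sum_{\ell' \subsetneq \ell}\pi[\ell'], \qquad
  \pi[\ell]^\sharp := \pi[\ell] \cap
  \bigcap_{\ell' \subsetneq \ell}\ker e_{\ell'}.
\]
The \emph{standard projector} onto $\pi[\ell]^\sharp$ is the projection to
the first summand of
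\begin{equation}\label{eq:decomposition}
  \pi = \pi[\ell]^\sharp \oplus \pi[\ell]^\flat \oplus \ker e_\ell.
\end{equation}

\begin{theorem}[{\cite[Thm.~4]{Nelson}}]\label{thm:local}
  If $\ell = m..n$ and $n-m \geq 3$, then the standard projector onto
  $\pi[\ell]^\sharp$ is
  \[
    e_\ell^* := e_{m..n} - e_{m+1..n} - e_{m..n-1} + e_{m+1..n-1}.
  \]
\end{theorem}

\begin{remark}
  The decomposition \eqref{eq:decomposition} belongs to the set-up of
  \cite{Nelson}.  For completeness, here is why it holds when
  $n-m \geq 2$.  Only $\ell_1 := m+1..n$ and $\ell_2 := m..n-1$ are needed
  in the definitions of $\pi[\ell]^\flat$ and $\pi[\ell]^\sharp$.  The space
  $\pi$ is a directed union of finite-dimensional representations $V$ of
  the compact group $K_{m+1..n-1}$.  For an invariant inner product on
  $V$, the projectors $e_{\ell_1},e_{\ell_2}$ are orthogonal, so
  $V \cap \pi[\ell]^\sharp$ is the orthogonal complement of
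  $e_{\ell_1}V+e_{\ell_2}V$ in $e_\ell V$.  Taking the union over $V$ gives
  $\pi[\ell] = \pi[\ell]^\sharp \oplus \pi[\ell]^\flat$.
\end{remark}

\section{Proof via the projective line}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
  By the definitions, $e_\ell^*$ is the identity on $\pi[\ell]^\sharp$ and
  vanishes on $\ker e_\ell$.  We must show that it vanishes on
  $\pi[m+1..n]$ and on $\pi[m..n-1]$.

  Let $i \in \{m,m+1\}$ and $j \in \{n-1,n\}$, so that $K_{i..j}$ is a
  subgroup of $K := K_{m+1..n-1}$.  Our hypothesis gives $i<j$.  An element
  of $K_{i..j}$ has unit determinant, and the product of its off-diagonal
  entries lies in $\mathfrak{p}^{j-i} \subseteq \mathfrak{p}$, so its
  diagonal entries are units.  Reading off its columns as points of
  $\mathbb{P}^1(F)$, we find that
  \begin{equation}\label{eq:discs}
    K_{i..j}\,[1:0] = [1:\mathfrak{p}^{j}], \qquad
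    K_{i..j}\,[0:1] = [\mathfrak{p}^{-i}:1],
  \end{equation}
  all of the indicated points being reached by triangular unipotent
  matrices.

  Let $v \in \pi[m+1..n]$.  The stabilizer of $[1:0]$ in $K$ is upper
  triangular, so it lies in $K_{m+1..n}$ and fixes $v$.  For $g \in K$, the
  vector $gv$ therefore depends only on the point $g[1:0]$.  By
  \eqref{eq:discs}, the orbit $K_{i..j}v$ does not depend on $i$.  Neither
  does its mean $e_{i..j}v$, and so $e_\ell^*v=0$.

  Likewise, if $v \in \pi[m..n-1]$, then $v$ is fixed by the lower
  triangular elements of $K$, so $gv$ depends only on $g[0:1]$.  The orbit
  $K_{i..j}v$ then does not depend on $j$, and again $e_\ell^*v=0$.
\end{proof}

\begin{remark}\label{rem:necessary}
  The coincidence of orbits is necessary as well as sufficient.  Suppose
  only that $n-m \geq 2$.  Let $\pi$ be the space of locally constant
  functions on $\mathbb{P}^1(F)$, and let $v \in \pi[m+1..n]$ be the
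  indicator function of $[1:\mathfrak{p}^n] = K_{m..n}[1:0]$.  Then
  $e_\ell^*v = e_{m+1..n-1}v - e_{m..n-1}v$.  On comparing supports, we see
  that $e_\ell^*v=0$ forces
  \[
    K_{m+1..n-1}\,[1:0] = K_{m..n-1}\,[1:0].
  \]
  Thus every proof of Theorem \ref{thm:local} establishes this equality,
  and with it the product decomposition
  $K_{m+1..n-1} = K_{m..n-1}K_{m+1..n}$ used in \cite[\S7]{Nelson}.  When
  $n-m=2$ the equality is false, since $[0:1]$ belongs to the left side
  only.  This recovers Nelson's observation that the bound $3$ cannot be
  lowered.
\end{remark}

\end{document}
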